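# The sharp convergence rate of lattice approximations for reflected SPDEs driven by space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Zhang proved that the spatial lattice approximation of the reflected stochastic heat equation converges uniformly, but gave no rate. We prove that for $\frac12$-Hölder initial data the error is of exact order $\sqrt{\log n/n}$, in the space-time supremum norm and in every moment. We also analyse a fully discrete scheme that needs no step size restriction. With $N$ Gaussian samples it has error $O(N^{-1/6}\sqrt{\log N})$, and no method based on $N$ prescribed linear functionals of the noise achieves a better order. The main tool is a deterministic estimate: the discretization error of a parabolic obstacle problem is at most an absolute constant times the oscillation of the obstacle at the mesh scale.

## 1. Introduction

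### 1.1 The equation and the schemes

Fix $T>0$ and put $Q=[0,T]\times[0,1]$. We write $\|\cdot\|_E$ for the supremum norm over a set $E$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Consider

$$
\partial_tu=\partial_x^2u+f(t,x,u)+\sigma(t,x,u)\dot W+\eta,\qquad u(0,\cdot)=u_0,\quad u(t,0)=u(t,1)=0. \tag{1.1}
$$

Here $\dot W$ is space-time white noise. The function $u_0\ge0$ is continuous and vanishes at $0$ and $1$, and $\omega$ denotes its modulus of continuity.

A solution consists of a continuous adapted field $u\geq 0$ and an adapted nonnegative measure $\eta$ on $(0,T]\times(0,1)$, with $\int x(1-x)\,d\eta<\infty$ and $\int u\,d\eta=0$. The equation holds *weakly*: it is integrated in time and tested against all $\phi\in C^2[0,1]$ with $\phi(0)=\phi(1)=0$.

We use the following assumptions, where $g$ stands for either of the measurable functions $f,\sigma$.

* **(A1)** $|g(t,x,a)|\le L(1+|a|)$ and $|g(t,x,a)-g(t,y,b)|\le L(1+|a|)|x-y|^{1/2}+L|a-b|$.
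* **(A2)** $|g(t,x,a)-g(s,x,a)|\le L(1+|a|)|t-s|^{1/4}$. This is needed only when time is discretized.

Under (A1), equation (1.1) has a unique solution, and $\|u\|_Q$ has finite moments of all orders [NP, DP, XZ].

Let $h=1/n$, $x_k=kh$ and $X=\{x_0,\dots,x_n\}$. Define

$$
Ag(x)=h^{-2}\big(g(x+h)-2g(x)+g(x-h)\big),\qquad W_k(t)=W([0,t]\times[x_k,x_{k+1}]).
$$

Grid functions vanish at $0$ and $1$, so $A$ acts on them as an $(n-1)\times(n-1)$ matrix. Both schemes below start from $u_0|_X$.

**Zhang's scheme ($\tau=0$).** For $1\le k\le n-1$,

$$
dU_k=(AU)_k\,dt+f(t,x_k,U_k)\,dt+h^{-1}\sigma(t,x_k,U_k)\,dW_k+d\nu_k, \tag{1.2}
$$

where $U_k\ge0$, $\nu_k$ is continuous and nondecreasing, and $\int U_k\,d\nu_k=0$. This is a Lipschitz reflected SDE in an orthant. It has a unique strong solution, whose supremum on $[0,T]$ has all moments (see [LS]).

**The projected linearly implicit scheme ($\tau=T/m>0$).** With $t_j=j\tau$ and $R=(I-\tau A)^{-1}$,

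$$
U^{j+1}=\Big(R\big[U^j_k+\tau f(t_j,x_k,U_k^j)+h^{-1}\sigma(t_j,x_k,U_k^j)(W_k(t_{j+1})-W_k(t_j))\big]_{k=1}^{n-1}\Big)^+ . \tag{1.3}
$$

Each step is one tridiagonal solve followed by a componentwise positive part.

In both cases we extend $U$ to $Q$ by linear interpolation in each discretized variable. We set

$$
\delta=\max(h,\sqrt\tau),
$$

and always assume $\delta\le 1/4$.

### 1.2 Previous results

Zhang [Z, Theorem 2.1] proved that $\mathbb E\|U-u\|_Q^p\to0$ for the scheme (1.2), with Lipschitz coefficients of linear growth. (The growth condition is displayed there for $f$, and is used for $\sigma$ as well.) The proof treats the obstacle problem by compactness and gives no rate. Dai and J. Zhang [DaZ] proved an elliptic analogue, also without a rate. To my knowledge, Zhang's theorem is the best available result for (1.1), and no rate has been proved for either a semidiscrete or a fully discrete scheme.

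Without reflection, Gyöngy [G1, G2] obtained the orders $1/2$ in space and $1/4$ in time. Lower bounds in that setting, for mean-square error criteria, are due to Davie and Gaines [DG] and to Müller-Gronbach and Ritter [MR].

### 1.3 New results

**Theorem 1 (upper bound).** Assume (A1), and also (A2) if $\tau>0$. For every $p\in[1,\infty)$ there is a constant $C$, independent of $h$ and $\tau$, such that

$$
\Big(\mathbb E\sup_{(t,x)\in Q}|U(t,x)-u(t,x)|^p\Big)^{1/p}\le C\Big(\omega(\delta)+\sqrt{\delta\log(1/\delta)}\Big).
$$

This contains Zhang's theorem, for every continuous initial datum.

For a closed subspace $H\subset L^2(Q)$, let $\mathcal G_H$ be the completed $\sigma$-field generated by the Wiener integrals $W(g)$, $g\in H$. An *$H$-approximation* is any $\mathcal G_H\otimes\mathcal B(Q)$-measurable field with bounded paths.

Put $\underline y=h\lfloor y/h\rfloor$ and $\underline s=\tau\lfloor s/\tau\rfloor$, with $\underline s=s$ if $\tau=0$. Let $H_{h,\tau}$ be the space of square-integrable functions of the form $g(\underline s,\underline y)$. Both schemes are $H_{h,\tau}$-approximations.

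**Theorem 2 (lower bounds).** Assume (A1) and that $\sigma$ is continuous. Assume also:

* **(N)** With positive probability, $\sigma(t,x,u(t,x))$ is not identically zero on $Q$.

Then there are $c,\delta_0,N_0>0$ with the following properties.

1. If $\delta\le\delta_0$, every $H_{h,\tau}$-approximation $\tilde u$ satisfies
$$\mathbb P\Big(\|\tilde u-u\|_{L^\infty(Q)}\ge c\sqrt{\delta\log(1/\delta)}\Big)\ge c.$$
2. If $N\ge N_0$ and $\dim H\le N$, every $H$-approximation $\tilde u$ satisfies
$$\mathbb P\Big(\|\tilde u-u\|_{L^\infty(Q)}\ge cN^{-1/6}\sqrt{\log N}\Big)\ge c.$$

Condition (N) says only that the noise term is present. It holds, for example, if $\sigma(0,x,u_0(x))\ne0$ for one $x$. The two theorems immediately give the following.

**Corollary.** Under the assumptions of Theorem 2, let $u_0$ be $\frac12$-Hölder. Then Zhang's scheme satisfies, for every $p\in[1,\infty)$,

$$
\big(\mathbb E\|U-u\|_Q^p\big)^{1/p}\asymp\sqrt{\frac{\log n}{n}}\qquad(n\to\infty).
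$$

If (A2) also holds, the scheme (1.3) with $\tau=T/n^2$ uses $N\asymp n^3$ Gaussian samples and $O(N)$ operations. Its error is of the optimal order $N^{-1/6}\sqrt{\log N}$.

The term $\omega(\delta)$ cannot be dropped from Theorem 1. For $u_0=(x(1-x))^\alpha$ with $0<\alpha<1/2$, the error at $(0,h/2)$ is already of order $h^\alpha$.

**Method and credit.** We use the reduction to a pathwise obstacle problem from [NP, Z], and Lemma 7 adapts Zhang's Lemma 3.2. Comparing a discrete obstacle problem with a linear discrete problem through a maximum principle is a classical idea for elliptic finite elements [B, Ni]. The kernel estimates are of the type proved in [G1, G2]. Sharp $\sqrt{\log}$ bounds for families of stochastic integrals are studied in general in [CW].

The main new step is Theorem 3. Its proof transfers the reflection measure to the lattice while preserving its sign and, up to two mesh widths, its support. No quantitative bound on the mass of that measure is needed, and no logarithm is lost.

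## 2. The deterministic obstacle problem

All constants in this section are absolute. For a function $v$ on $Q$ put

$$
\operatorname{osc}v=\sup\{|v(t,x)-v(s,y)|:\ |t-s|\le\delta^2,\ |x-y|\le\delta\}.
$$

Let $\Lambda=[0,T]\times X$ if $\tau=0$, and $\Lambda=\{t_0,\dots,t_m\}\times X$ if $\tau>0$. Let $\Lambda_t$ be the part of $\Lambda$ up to time $t$.

Write $S_t=e^{tA}$. For a vector $\mu=(\mu_k)_{k=1}^{n-1}$ of finite nonnegative measures on $(0,T]$, put

$$
(S*\mu)(t)=\int_{(0,t]}S_{t-s}\,\mu(ds).
$$

The matrices $S_t$ and $R=\int_0^\infty e^{-s}S_{s\tau}\,ds$ have nonnegative entries and row sums at most one.

Let $V$ be a function on $\Lambda$ with zero lateral boundary values and $V(0)\ge0$, continuous in time if $\tau=0$. We define $Z=\mathcal Z(V)$ as follows.

* If $\tau=0$, then $Z=S*\nu$ is the unique continuous function with $\nu\ge0$, $Z+V\ge0$ and $\int(Z_k+V_k)\,d\nu_k=0$ for all $k$. It exists by [Z, Theorem 3.1].
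* If $\tau>0$, then $Z^0=0$ and $Z^{j+1}=\max(RZ^j,-V(t_{j+1}))$.

**Theorem 3.** Let $v\in C(Q)$ vanish at $x=0,1$, with $v(0,\cdot)\ge0$. Let $z\in C(Q)$ vanish at $t=0$ and at $x=0,1$. Suppose that

$$
\partial_tz=\partial_x^2z+\eta\ \text{ weakly},\qquad z+v\ge0,\qquad\int(z+v)\,d\eta=0,
$$

where $\eta\ge0$ and $\int x(1-x)\,d\eta<\infty$. Then

$$
\operatorname{osc}z\le5\operatorname{osc}v,\qquad \|z-\mathcal Z(v|_\Lambda)\|_\Lambda\le C\operatorname{osc}v .
$$

### 2.1 Linear estimates

For $g$ on $[0,1]$ or on $X$, vanishing at $0$ and $1$, define

$$
[g]=\sup_{x,y}\frac{|g(x)-g(y)|}{1+|x-y|/\delta}.
$$

We identify $g$ with its odd $2$-periodic extension to $\mathbb R$ or to $h\mathbb Z$. The extension vanishes at the integers, so for all $x,y$,

$$
|g(x)-g(y)|\le2[g](1+|x-y|/\delta). \tag{2.1}
$$

The operators $A,S_t,R$ act by convolution on bounded functions on $\mathbb R$ or $h\mathbb Z$. This action commutes with restriction to $h\mathbb Z$, and on odd $2$-periodic grid functions it agrees with the matrix action. In this section $\|\cdot\|$ is the supremum norm in space.

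**Lemma 4.** For such $g$:

(a) $\|S_tg-g\|\le C[g]$ for $t\le\delta^2$, and $\|Rg-g\|\le C[g]$.

(b) $\|A^2S_tg\|\le C\kappa(t)[g]$, where $\kappa(t)=\min\{h^{-4},\,t^{-2}(1+\sqrt t/\delta)\}$. Moreover $h^2\int_0^\infty\kappa(t)\,dt\le4$.

(c) For grid functions, $[Rg]\le[g]$.

*Proof.* Let $N_+,N_-$ be independent Poisson variables with mean $\lambda=t/h^2$, and let $\xi=h(N_+-N_-)$. Then $S_tg(x)=\mathbb Eg(x+\xi)$ and $\mathbb E\xi^2=2t$. By (2.1),

$$\|S_tg-g\|\le2[g](1+\sqrt{2t}/\delta).$$

Together with the integral formula for $R$, this gives (a).

For (b), let $\nabla_\pm g=(g(\cdot\pm h)-g)/h$, so that $A=-\nabla_+\nabla_-$. The Poisson identity $\mathbb E\Phi(N_\pm+1)=\lambda^{-1}\mathbb E[N_\pm\Phi(N_\pm)]$ gives

$$
\nabla_\pm S_tg(x)=h^{-1}\mathbb E\big[(N_\pm/\lambda-1)\,g(x+\xi)\big].
$$

The factor $N_\pm/\lambda-1$ has mean zero and $L^2$ norm $h/\sqrt t$. Hence $\nabla_\pm S_t$ has norm at most $t^{-1/2}$ on all bounded functions. Subtracting $g(x)$ inside the expectation and using (2.1), we also get

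$$
\|\nabla_\pm S_tg\|\le2t^{-1/2}(1+\sqrt{2t}/\delta)[g].
$$

Now write $A^2S_t=(\nabla_+S_{t/4})^2(\nabla_-S_{t/4})^2$. Use the last bound for the factor that acts first, and the operator norm bound for the other three. This gives $\|A^2S_tg\|\le Ct^{-2}(1+\sqrt t/\delta)[g]$.

Since $h\le\delta$, we also have $\|A^2S_tg\|\le\|A^2g\|\le Ch^{-4}[g]$. The integral bound follows by splitting at $t=h^2$.

For (c) we use the discrete maximum principle: if $(I-\tau A)q\le0$ inside a discrete interval and $q\le0$ at its ends, then $q\le0$. Let $w=Rg$ and $\beta(r)=[g](1+r/\delta)$. Applying the principle to $\pm w-\beta(x)$ and $\pm w-\beta(1-x)$ gives

$$|w(x)|\le\min(\beta(x),\beta(1-x)).$$

For $r\in h\mathbb Z$, apply it next to $w(x+r)-w(x)-\beta(|r|)$ on $\{x:\ x,x+r\in X\}$. The preceding bound supplies the condition at the ends. ∎

**Lemma 5 (transfer in space).** There are functions $\phi_k\ge0$ on $[0,1]$, supported in $\{|y-x_k|\le2h\}$, with the following property. Let $w\in C(Q)$ vanish at $x=0,1$ and solve $\partial_tw=\partial_x^2w+\eta$ weakly, where $\eta\ge0$ and $\int x(1-x)\,d\eta<\infty$. Then the measures $\mu_k(dt)=\int\phi_k(y)\,\eta(dt,dy)$ are finite, and

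$$
\|w(t)-S_tw(0)-(S*\mu)(t)\|_X\le C\sup_{s\le T}[w(s)]\qquad(t\le T).
$$

*Proof.* Let $Pg(x)=\int(1-|s|)^+g(x+hs)\,ds$. For bounded continuous $g$ we have the exact identity $(Pg)''=Ag$. Taylor's formula applied to $Pg$ therefore gives

$$
\|(I-P)Pg\|\le\tfrac{h^2}{12}\|Ag\|. \tag{2.2}
$$

The kernel $\rho$ of $P^2$ is a cubic B-spline. It is even, $C^2$, nonincreasing on $[0,\infty)$, and supported in $[-2h,2h]$. For odd $2$-periodic $g$ and $1\le k\le n-1$,

$$
P^2g(x_k)=\int_0^1g\phi_k\,dy,\qquad \phi_k(y)=\rho(y-x_k)-\rho(y+x_k)-\rho(2-y-x_k).
$$

The second term of $\phi_k$ is present only for $k=1$, and the third only for $k=n-1$. Since $n\ge4$, monotonicity of $\rho$ gives $0\le\phi_k\le\rho(\cdot-x_k)$. Also $\phi_k\in C^2$ and $\phi_k(0)=\phi_k(1)=0$. Thus $\phi_k$ is an admissible test function and $\mu_k$ is finite.

We have $\int_0^1g\phi_k''\,dy=(P^2g)''(x_k)=APg(x_k)$. Testing the equation with $\phi_k$ shows that $\bar w=P^2w$ satisfies, on $X$,

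$$
d\bar w=APw\,dt+d\mu=A\bar w\,dt+A(I-P)Pw\,dt+d\mu .
$$

Hence

$$
\bar w(t)-S_t\bar w(0)-(S*\mu)(t)=\int_0^tS_{t-s}A(I-P)Pw(s)\,ds .
$$

These convolution operators commute on $\mathbb R$. By (2.2) and Lemma 4(b), the integrand has norm at most

$$\tfrac{h^2}{12}\|A^2S_{t-s}w(s)\|\le Ch^2\kappa(t-s)[w(s)].$$

So the integral is at most $C\sup_s[w(s)]$. Finally $\|\bar w(s)-w(s)\|\le C[w(s)]$ by (2.1), which we use at $s=0$ and $s=t$. ∎

**Lemma 6 (transfer in time).** Let $\tau>0$. If grid functions satisfy $w^{j+1}=Rw^j+\gamma^{j+1}$, then

$$
\Big\|w^j-S_{t_j}w^0-\sum_{i=1}^jS_{t_j-t_i}\gamma^i\Big\|\le C\max_i[w^i].
$$

*Proof.* The expression inside the norm equals $\sum_{l=0}^{j-1}S_{l\tau}(R-S_\tau)w^{j-1-l}$. The identities

$$
R=I+\tau A+\tau^2RA^2,\qquad S_\tau=I+\tau A+\int_0^\tau(\tau-s)S_sA^2\,ds
$$

give $\|(R-S_\tau)g\|\le\frac32\tau^2\|A^2g\|$. By Lemma 4(b) and $\sqrt\tau\le\delta$, for $l\ge1$,

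$$
\|S_{l\tau}(R-S_\tau)g\|\le C\tau^2\kappa(l\tau)[g]\le Cl^{-3/2}[g].
$$

This is summable in $l$. The term $l=0$ is bounded by Lemma 4(a). ∎

**Lemma 7 (domination).** Let $Y=S*\mu$, $Y'=S*\mu'$ and $c\ge0$. Suppose that for each $k$ we have $Y_k(t)\le Y'_k(t)+c$ for $\mu_k$-almost every $t$. Then $Y\le Y'+c$ everywhere.

*Proof.* The function $q=Y-Y'-c\mathbf 1$, with values in $\mathbb R^{n-1}$, is right-continuous and of bounded variation, and $q(0)\le0$. The map $q\mapsto\frac12|q^+|^2$ is convex and $C^1$. The chain rule, with convexity used at the jumps, gives

$$
\tfrac12|q(t)^+|^2\le\int_0^t\langle q^+,Aq+cA\mathbf 1\rangle\,ds+\int_{(0,t]}\langle q(s)^+,\mu(ds)-\mu'(ds)\rangle .
$$

The matrix $A$ is negative definite and has nonnegative off-diagonal entries. Hence

$$\langle q^+,Aq\rangle=\langle q^+,Aq^+\rangle-\langle q^+,Aq^-\rangle\le0.$$

Also $A\mathbf 1\le0$. The $\mu$-integral vanishes by hypothesis, and the $\mu'$-term is nonpositive. Thus $q^+=0$. ∎

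For both kinds of scheme we have

$$
\|\mathcal Z(V)-\mathcal Z(V')\|_{\Lambda_t}\le\|V-V'\|_{\Lambda_t}. \tag{2.3}
$$

For $\tau=0$ this is [Z, Lemma 3.2], and it also follows from Lemma 7. For $\tau>0$ it follows by induction from the recursion.

### 2.2 Proof of Theorem 3

Put $\varepsilon=\operatorname{osc}v$ and $\beta(r)=\varepsilon(1+r/\delta)$. Subdividing the interval between $x$ and $y$ gives

$$
|v(t,x)-v(s,y)|\le\beta(|x-y|)\qquad\text{whenever }|t-s|\le\delta^2. \tag{2.4}
$$

We use the weak maximum principle in the following form.

> Let $q$ be continuous on a closed rectangle, with $q\le0$ on its parabolic boundary. If $(\partial_t-\partial_x^2)q\le0$ in distributions on the interior of $\{q>0\}$, then $q\le0$.

Indeed, suppose not, and let $t^*$ be the final time of the rectangle. For small $\gamma>0$, the function $q-\gamma/(t^*-t)$ has a positive maximum, attained only on a compact subset of the interior of $\{q>0\}$. After mollifying $q$ near that set, we obtain a smooth strict subsolution with an interior local maximum. This is impossible.

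Note that $z$ is a supersolution of the heat equation everywhere, and a solution on $\{z+v>0\}$.

**Step 1: regularity of $z$.** The maximum principle applied to $-z$ gives $z\ge0$. Wherever $z>\beta(x)$ we have $z+v>0$, by (2.4). The maximum principle therefore gives $z\le\beta(x)$. In the same way, $z\le\beta(1-x)$.

For $0<|r|<1$, consider

$$q(t,x)=z(t,x+r)-z(t,x)-\beta(|r|)$$

on the rectangle where $x,x+r\in[0,1]$. The bounds just proved give $q\le0$ on the parabolic boundary. Where $q>0$,

$$
z(t,x+r)>-v(t,x)+\beta(|r|)\ge-v(t,x+r),
$$

so $q$ is a subsolution there. Hence $q\le0$, that is,

$$
[z(t)]\le\varepsilon\qquad(t\le T). \tag{2.5}
$$

Next fix $(s,y)\in Q$ with $s<T$. On $[s,\min(s+\delta^2,T)]\times[0,1]$ define

$$
b(t,x)=\varepsilon\Big(2+\frac{(x-y)^2+2(t-s)}{\delta^2}\Big).
$$

This function solves the heat equation, and $b\ge\beta(|x-y|)$. By (2.5), $|z-z(s,y)|\le b$ on the parabolic boundary.

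The function $z(s,y)-z-b$ is a subsolution everywhere. The function $z-z(s,y)-b$ is a solution wherever it is positive, because there $z>-v(s,y)+b\ge-v$ by (2.4). Thus $|z-z(s,y)|\le b$ on the whole rectangle. This gives $\operatorname{osc}z\le5\varepsilon$.

**Step 2: discretizing space.** Let $Z^h=S*\nu$ be the solution of the continuous-time lattice problem with $V=v|_{[0,T]\times X}$. Apply Lemma 5 to $z$ and put $Y=S*\mu$. By (2.5),

$$\|Y(t)-z(t)\|_X\le C_1\varepsilon\qquad(t\le T).$$

For $\nu_k$-almost every $t$,

$$
Z^h_k(t)=-v(t,x_k)\le z(t,x_k)\le Y_k(t)+C_1\varepsilon .
$$

For $\mu_k$-almost every $t$, there is a point $y$ with $|y-x_k|\le2h$ and $(z+v)(t,y)=0$. By (2.4) and (2.5), $(z+v)(t,x_k)\le2\beta(2h)\le6\varepsilon$. Consequently

$$
Y_k(t)\le-v(t,x_k)+(C_1+6)\varepsilon\le Z_k^h(t)+(C_1+6)\varepsilon .
$$

Lemma 7, used in both directions, gives $\|Z^h(t)-Y(t)\|_X\le C\varepsilon$. Therefore

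$$
\|Z^h(t)-z(t)\|_X\le C\varepsilon\qquad(t\le T). \tag{2.6}
$$

This proves the theorem when $\tau=0$.

**Step 3: discretizing time.** Let $\tau>0$ and $Z=\mathcal Z(v|_\Lambda)$. We have $[\max(g,g')]\le\max([g],[g'])$. Lemma 4(c) and induction thus give $[Z^j]\le\varepsilon$ for all $j$.

Put $\gamma^j=Z^j-RZ^{j-1}\ge0$. If $\gamma^j_k>0$, then $Z_k^j=-v(t_j,x_k)$. Let $\mu'$ put mass $\gamma^j$ at $t_j$ for $1\le j\le m$, and let $Y'=S*\mu'$.

Lemma 6 gives $\|Y'(t_j)-Z^j\|\le C\varepsilon$. If $\underline t=t_j$, then $Y'(t)=S_{t-t_j}Y'(t_j)$. So by Lemma 4(a),

$$
\|Y'(t)-Z^j\|\le C_2\varepsilon\qquad\text{when }\underline t=t_j. \tag{2.7}
$$

At every atom $t_j$ of $\mu'_k$,

$$
Y_k'(t_j)\le-v(t_j,x_k)+C_2\varepsilon\le Z_k^h(t_j)+C_2\varepsilon .
$$

For $\nu_k$-almost every $t$, writing $\underline t=t_j$,

$$
Z^h_k(t)=-v(t,x_k)\le Z^j_k+\varepsilon\le Y'_k(t)+(C_2+1)\varepsilon .
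$$

Lemma 7 gives $\|Y'(t)-Z^h(t)\|\le C\varepsilon$. Combining this with (2.6) and (2.7) completes the proof. ∎

## 3. Kernel and maximal estimates

Let $e_l(x)=\sqrt2\sin(l\pi x)$ and $\lambda_l=\pi^2l^2$. For $1\le l<n$, the vector $e_l|_X$ is an eigenvector of $-A$ with eigenvalue $\hat\lambda_l=4h^{-2}\sin^2(l\pi h/2)$. These eigenvalues satisfy

$$
4l^2\le\hat\lambda_l\le\lambda_l,\qquad\lambda_l-\hat\lambda_l\le Cl^4h^2.
$$

The functions $y\mapsto e_l(\underline y)$, $1\le l<n$, are orthonormal in $L^2(0,1)$. For $r>0$ set

$$
a_l(r)=\begin{cases}e^{-\hat\lambda_lr},&\tau=0,\\(1+\tau\hat\lambda_l)^{-\lceil r/\tau\rceil},&\tau>0.\end{cases}
$$

For all $x,y\in[0,1]$, define

$$
G_r(x,y)=\sum_{l\ge1}e^{-\lambda_lr}e_l(x)e_l(y),\qquad K_r(x,y)=\sum_{l=1}^{n-1}a_l(r)e_l(x)e_l(\underline y).
$$

We set $a_l(r)$, $G_r$ and $K_r$ equal to zero for $r\le0$.

**Lemma 8.** For $\Gamma\in\{G,K\}$, with absolute constants,

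$$
\int_0^1\Gamma_r(x,y)^2\,dy\le Cr^{-1/2}\qquad(r>0), \tag{3.1}
$$

$$
\int_{\mathbb R}\int_0^1|\Gamma_{t-s}(x,y)-\Gamma_{t'-s}(x',y)|^2\,dy\,ds\le C\big(|t-t'|^{1/2}+|x-x'|\big), \tag{3.2}
$$

$$
\int_0^\infty\int_0^1|G_r(x,y)-K_r(x,y)|^2\,dy\,dr\le C\delta . \tag{3.3}
$$

*Proof.* On $(0,\infty)$, the function $a_l$ is nonincreasing. It satisfies $0\le a_l(r)\le(1+4l^2r)^{-1}$, by Bernoulli's inequality when $\tau>0$. The same holds for $e^{-\lambda_lr}$, so the following proofs of (3.1) and (3.2) cover both kernels.

Orthonormality and summation over $l$ give (3.1).

We have $\int a_l^2\le(4l^2)^{-1}$. So the spatial increment in (3.2) contributes at most

$$C\sum_l\min(l^{-2},|x-x'|^2)\le C|x-x'|.$$

On $\mathbb R$, the function $a_l$ has values in $[0,1]$ and total variation at most $2$. Hence, for $\theta>0$,

$$
\int_{\mathbb R}|a_l(r+\theta)-a_l(r)|^2\,dr\le\min(2\theta,l^{-2}).
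$$

The sum over $l$ is at most $C\sqrt\theta$. This proves (3.2).

For (3.3), we pass from $G$ to $K$ in four steps and bound the squared $L^2$ distance at each step.

1. Dropping the modes $l\ge n$ costs at most $\sum_{l\ge n}\lambda_l^{-1}\le Ch$.

2. Replacing $y$ by $\underline y$ in the remaining sum costs at most $2h^2\sum_{l<n}\lambda_l\int_0^\infty e^{-2\lambda_lr}dr\le h$. Here we use $\int_0^1|g(y)-g(\underline y)|^2dy\le h^2\int_0^1|g'|^2dy$.

3. Replacing $\lambda_l$ by $\hat\lambda_l$ costs at most $Ch$, because
$$\int_0^\infty(e^{-\hat\lambda_lr}-e^{-\lambda_lr})^2dr\le\hat\lambda_l^{-1}-\lambda_l^{-1}\le Ch^2.$$

4. If $\tau>0$, we replace $e^{-\hat\lambda_lr}$ by $a_l(r)$. Summing a geometric series gives $\int a_l^2\le(2\hat\lambda_l)^{-1}$. Also $a_l(r)\ge e^{-\hat\lambda_l(r+\tau)}$ for $r>0$. Expanding the square, we get
$$\int_0^\infty(a_l(r)-e^{-\hat\lambda_lr})^2dr\le\frac{1-e^{-\tau\hat\lambda_l}}{\hat\lambda_l}\le\min(\tau,l^{-2}).$$
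So this step costs at most $C\sqrt\tau$. ∎

We use three standard facts. The first is the Burkholder–Davis–Gundy inequality combined with Minkowski's inequality. For deterministic $k$, predictable $\Psi$ and $p\ge2$,

$$
\Big\|\int_Qk\Psi\,dW\Big\|_p^2\le C_p\int_Qk(s,y)^2\|\Psi(s,y)\|_p^2\,ds\,dy. \tag{3.4}
$$

The second is the exponential inequality for a continuous martingale $\mathcal M$ starting at zero:

$$
\mathbb P(|\mathcal M_T|>a,\ \langle \mathcal M\rangle_T\le b)\le2e^{-a^2/(2b)}. \tag{3.5}
$$

The third is Kolmogorov's criterion. Suppose a field on a fixed compact rectangle of dimension at most $4$ satisfies $\|I_\zeta-I_{\zeta'}\|_p\le a|\zeta-\zeta'|^{1/4}$, with $p\ge64$. Then it has a continuous version whose $\frac18$-Hölder seminorm has $L^p$ norm at most $Ca$. We always use continuous versions.

**Lemma 9.** Let $\zeta$ range over a fixed compact rectangle of dimension at most $4$. Let $k_\zeta\in L^2(Q)$ be deterministic, with

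$$
\|k_\zeta\|_{L^2}^2\le C_0\delta,\qquad\|k_\zeta-k_{\zeta'}\|_{L^2}^2\le C_0|\zeta-\zeta'|^{1/2}.
$$

Let $\Psi$ be predictable, with $|\Psi|\le\Theta$ for a random variable $\Theta$. Then for $p\ge64$, with $C$ independent of $\delta$,

$$
\Big\|\sup_\zeta\Big|\int_Qk_\zeta\Psi\,dW\Big|\Big\|_p\le C\|\Theta\|_{2p}\sqrt{\delta\log(1/\delta)} .
$$

*Proof.* Normalize so that $\|\Theta\|_{2p}=1$, and call the integral $I_\zeta$. Choose a $\delta^4$-net with $M$ points, where $2\le M\le C\delta^{-16}$. By (3.4) and Kolmogorov's criterion, replacing the supremum by the maximum over the net costs at most $C\sqrt\delta$ in $L^p$.

For $a\ge1$, split according to whether $\Theta\le a^{3/4}$, and apply (3.5):

$$
\mathbb P\Big(\max_{\rm net}|I_\zeta|>2a\sqrt{C_0\delta\log M}\Big)\le2M^{1-2\sqrt a}+a^{-3p/2}\le2^{2-2\sqrt a}+a^{-3p/2}.
$$

The right side is integrable against $a^{p-1}da$ on $[1,\infty)$, which proves the lemma. ∎

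## 4. Proof of Theorem 1

It suffices to take $p\ge64$. Constants may now depend on $p,T,L$ and the moments of $\|u\|_Q$, but not on $h$ or $\tau$. Put

$$E_\delta=\omega(\delta)+\sqrt{\delta\log(1/\delta)}.$$

Define

$$
F(s,y)=f(s,y,u(s,y)),\qquad\hat F(s,y)=f(\underline s,\underline y,U(\underline s,\underline y)),
$$

and define $\Sigma,\hat\Sigma$ in the same way from $\sigma$. Both $|F|$ and $|\Sigma|$ are at most $L(1+\|u\|_Q)$. We use the notation

$$
(\Gamma\circ F)(t,x)=\int_Q\Gamma_{t-s}(x,y)F(s,y)\,ds\,dy,\qquad(\Gamma\diamond\Sigma)(t,x)=\int_Q\Gamma_{t-s}(x,y)\Sigma(s,y)\,W(ds,dy).
$$

**Step 1: removing the reflection.** Let $w$ solve the Dirichlet heat equation with initial value $u_0$. Let $\hat w(t)=S_tu_0$ if $\tau=0$, and $\hat w(t_j)=R^ju_0$ if $\tau>0$. Set

$$
v=w+G\circ F+G\diamond\Sigma\quad\text{on }Q,\qquad V=\hat w+K\circ\hat F+K\diamond\hat\Sigma\quad\text{on }\Lambda .
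$$

The mild solution $v$ is also a weak solution of the linear equation with forcing $F+\Sigma\dot W$ [W]. Hence, almost surely, $z=u-v$ and $\eta$ satisfy the hypotheses of Theorem 3. The null set can be chosen independently of the time and the test function, by continuity and separability.

On $\Lambda$ we have $U=V+\mathcal Z(V)$. For $\tau=0$ this is variation of constants. For $\tau>0$, the function $V$ obeys the linear recursion with the same forcing as (1.3). So (1.3) reads

$$U^{j+1}=\big(R(U^j-V(t_j))+V(t_{j+1})\big)^+,$$

which is the recursion defining $\mathcal Z(V)$, written for $U-V$.

Let $d(t)=\|u-U\|_{\Lambda_t}$. Theorem 3 and (2.3) give

$$
d(t)\le C\operatorname{osc}v+2\|v-V\|_{\Lambda_t},\qquad\operatorname{osc}u\le6\operatorname{osc}v . \tag{4.1}
$$

**Step 2: the oscillation of $v$.** With $\mathcal N$ a standard normal variable, $w(t,x)=\mathbb Eu_0(x+\sqrt{2t}\,\mathcal N)$, where $u_0$ is extended as in Section 2. Since $[u_0]\le\omega(\delta)$, inequality (2.1) gives

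$$[w(t)]\le2\omega(\delta),\qquad\operatorname{osc}w\le C\omega(\delta).$$

By (3.2) and the Cauchy–Schwarz inequality, $\operatorname{osc}(G\circ F)\le C\sqrt\delta\,(1+\|u\|_Q)$.

For the stochastic term, take $\zeta=(t,x,\alpha,\gamma)\in Q\times[0,1]\times[-1,1]$. Let $(t',x')$ be the point of $Q$ nearest to $(t+\alpha\delta^2,x+\gamma\delta)$. By (3.2), the kernels

$$k_\zeta(s,y)=G_{t'-s}(x',y)-G_{t-s}(x,y)$$

satisfy the hypotheses of Lemma 9. That lemma bounds $\operatorname{osc}(G\diamond\Sigma)$. Altogether, using (4.1),

$$
\|\operatorname{osc}v\|_p+\|\operatorname{osc}u\|_p\le CE_\delta . \tag{4.2}
$$

**Step 3: consistency.** On $\Lambda$,

$$
v-V=(w-\hat w)+(G-K)\circ F+(G-K)\diamond\Sigma+K\circ(F-\hat F)+K\diamond(\Sigma-\hat\Sigma). \tag{4.3}
$$

Lemma 5 with $\eta=0$ gives $\|w(t)-S_tu_0\|_X\le C\omega(\delta)$. If $\tau>0$, Lemmas 6 and 4(c) give $\|R^ju_0-S_{t_j}u_0\|_X\le C\omega(\delta)$. This bounds the first term.

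The second term is at most $C\sqrt\delta(1+\|u\|_Q)$, by (3.3). Lemma 9 applies to the third term, by (3.2) and (3.3). So the suprema of the first three terms have $L^p$ norm at most $CE_\delta$.

**Step 4: stability.** The function $D(t)=\|d(t)\|_p$ is finite and nondecreasing. Put

$$\mathcal D(t)=\Big(\int_0^tD(s)^6\,ds\Big)^{1/6}.$$

By (A1), and (A2) if $\tau>0$,

$$
|F-\hat F|(s,y)+|\Sigma-\hat\Sigma|(s,y)\le C\big(\Xi+d(s)\big), \tag{4.4}
$$

where $\Xi=\sqrt\delta(1+\|u\|_Q)+\operatorname{osc}u$. By (4.2), $\|\Xi\|_p\le CE_\delta$.

By (3.1), $\int_0^1|K_r(x,y)|\,dy\le Cr^{-1/4}$. Since $d$ is nondecreasing,

$$
\|K\circ(F-\hat F)\|_{\Lambda_t}\le C\int_0^t(t-s)^{-1/4}(\Xi+d(s))\,ds .
$$

By the Minkowski and Hölder inequalities, the $L^p$ norm of the right side is at most $C(E_\delta+\mathcal D(t))$.

Let $J=K\diamond(\Sigma-\hat\Sigma)$, which is defined on all of $Q$. For $\zeta,\zeta'\in Q_t:=[0,t]\times[0,1]$, the bounds (3.2), (3.4) and (4.4) give

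$$
\|J(\zeta)-J(\zeta')\|_p\le C|\zeta-\zeta'|^{1/4}(E_\delta+D(t)). \tag{4.5}
$$

For $(s,x)\in Q_t$, the bound (3.1) and Hölder's inequality with exponents $3/2$ and $3$ give

$$
\|J(s,x)\|_p\le C\Big(\int_0^s(s-r)^{-1/2}(E_\delta+D(r))^2\,dr\Big)^{1/2}\le C(E_\delta+\mathcal D(t)). \tag{4.6}
$$

Fix $\theta\in(0,1)$. Use (4.6) on a $\theta$-net of $Q_t$, and use (4.5) with Kolmogorov's criterion between net points. The constants are uniform in $t$, since the criterion can be applied to $J(\min(s,t),x)$ on $Q$. We obtain

$$
\big\|\,\|J\|_{Q_t}\big\|_p\le C\theta^{1/8}(E_\delta+D(t))+C_\theta(E_\delta+\mathcal D(t)).
$$

Inserting these bounds into (4.1) and (4.3) gives

$$
D(t)\le C\theta^{1/8}D(t)+C_\theta(E_\delta+\mathcal D(t)).
$$

Choose $\theta$ so that $C\theta^{1/8}\le1/2$. Then

$$D(t)^6\le CE_\delta^6+C\int_0^tD(s)^6\,ds,$$

and Gronwall's lemma gives $D(T)\le CE_\delta$.

Finally, each value of $U$ on $Q$ is a convex combination of neighbouring grid values. Hence $\|U-u\|_Q\le d(T)+\operatorname{osc}u$. The theorem follows from (4.2). ∎

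## 5. Proof of Theorem 2

We keep the notation $F,\Sigma$. The field $\Sigma$ is now continuous. Let $\varphi(t,x)=\chi(t)\phi(x)$ be smooth and compactly supported in the interior of $Q$. The weak formulation and integration by parts in time give, almost surely,

$$
\int_Qu\,(-\partial_t-\partial_x^2)\varphi\,dt\,dx=\int_Q\varphi F\,dt\,dx+\int_Q\varphi\Sigma\,dW+\int_Q\varphi\,d\eta . \tag{5.1}
$$

**Step 1: a region with noise and no reflection.** We claim that there are a number $s_0\ne0$ and a nonempty open rectangle $O\subset Q$, both deterministic, such that the event

$$
B=\{u>0\ \text{ and }\ |\Sigma-s_0|\le|s_0|/8\ \text{ on }O\}
$$

has positive probability.

Suppose not. By continuity, and by considering rational rectangles and rational $s_0$, almost surely $u=0$ at every interior point where $\Sigma\ne0$. By (N), there are then a deterministic open rectangle $O'$, a constant $c'>0$ and an event $B'$ of positive probability on which $u=0$ and $|\Sigma|\ge c'$ throughout $O'$. In particular, the deterministic function $\sigma_0=\sigma(\cdot,\cdot,0)$ satisfies $|\sigma_0|\ge c'$ on $O'$.

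Take infinitely many nonnegative product test functions $\varphi$ with disjoint supports in $O'$ and $\|\varphi\|_{L^2}=1$. On $B'$ we have $\int\varphi\Sigma\,dW=W(\varphi\sigma_0)$, because the difference has zero quadratic variation there. Since $\eta\ge0$, identity (5.1) gives

$$W(\varphi\sigma_0)\le L\|\varphi\|_{L^1}\le L\sqrt T\quad\text{on }B'$$

for all these $\varphi$. But the variables $W(\varphi\sigma_0)$ are independent centred Gaussians with variance at least $c'^2$. Almost surely they are unbounded above. This contradiction proves the claim.

**Step 2: localized test functions.** Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi=0$ and $\int\psi^2=1$. Let $\ell>0$ be small. To each rectangle $[j\ell^2,(j+1)\ell^2]\times[k\ell,(k+1)\ell]$ contained in $O$, with $j,k$ integers, attach the function

$$
\ell^{-3/2}\psi(t/\ell^2-j)\,\psi(x/\ell-k).
$$

List these functions as $\varphi_1,\dots,\varphi_M$. They are orthonormal, and $M\sim|O|\ell^{-3}$ as $\ell\to0$. By scaling,

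$$
\|(\partial_t+\partial_x^2)\varphi_i\|_{L^1}=C_\psi\ell^{-1/2},\qquad\|\varphi_i\|_{L^1}\le\ell^{3/2}.
$$

Let $\tilde u$ be an $H$-approximation, and put

$$
\xi_i=W(\varphi_i),\qquad r_i=\int_Q\varphi_i(\Sigma-s_0)\,dW,\qquad\alpha_i=s_0^{-1}\int_Q\tilde u\,(-\partial_t-\partial_x^2)\varphi_i\,dt\,dx .
$$

The $\alpha_i$ are $\mathcal G_H$-measurable. On $B$ we have $\eta(O)=0$, so (5.1) gives

$$
C_\psi\ell^{-1/2}\|u-\tilde u\|_{L^\infty(Q)}\ge|s_0|\max_i|\xi_i-\alpha_i|-\max_i|r_i|-\ell^{3/2}L(1+\|u\|_Q). \tag{5.2}
$$

On $B$, the martingale defining $r_i$ has quadratic variation at most $s_0^2/64$. By (3.5),

$$
\mathbb P\Big(B\cap\Big\{\max_i|r_i|>\tfrac14|s_0|\sqrt{\log M}\Big\}\Big)\le2/M. \tag{5.3}
$$

**Step 3: many of the $\xi_i$ cannot be predicted from $\mathcal G_H$.** We choose $\ell$ and indices $i_1,\dots,i_{\lfloor M/4\rfloor}$ such that

$$
\operatorname{dist}(\varphi_{i_q},H_q)\ge\tfrac12,\qquad\text{where } H_q=H+\operatorname{span}(\varphi_{i_1},\dots,\varphi_{i_{q-1}}). \tag{5.4}
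$$

For part 1, take $\ell=\delta$. If $\ell=h$, each $\varphi_i$ has mean zero in $x$ on every spatial cell. If $\ell^2=\tau$, each has mean zero in $t$ on every time cell. In either case all $\varphi_i$ are orthogonal to $H_{h,\tau}$, so any distinct indices satisfy (5.4).

For part 2, take $\ell=(|O|/(4N))^{1/3}$, so that $M\ge2N$ for large $N$. Choose the indices successively. At each stage $\dim H_q\le3M/4$. If $\Pi_q$ is the orthogonal projection onto $H_q$, Bessel's inequality gives

$$\sum_{i=1}^M\|\Pi_q\varphi_i\|_{L^2}^2\le\dim H_q\le3M/4.$$

So some $\varphi_i$ has squared distance at least $1/4$ from $H_q$, as required.

Conditionally on $\mathcal G_{H_q}$, the variable $\xi_{i_q}$ is Gaussian with variance at least $1/4$. All the $\alpha_i$ and all the previously chosen $\xi_i$ are $\mathcal G_{H_q}$-measurable. Among intervals of a given length, a Gaussian law gives the most mass to the one centred at its mean. Successive conditioning therefore yields

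$$
\mathbb P\Big(\max_i|\xi_i-\alpha_i|\le\tfrac12\sqrt{\log M}\Big)\le\mathbb P\big(|\mathcal N|\le\sqrt{\log M}\big)^{\lfloor M/4\rfloor}\le\exp\Big(-c''\sqrt{M/\log M}\Big) \tag{5.5}
$$

for large $M$, with an absolute constant $c''>0$.

**Step 4: conclusion.** The last term of (5.2) tends to zero in probability as $\ell\to0$, and it does not depend on $H$ or $\tilde u$. By (5.2), (5.3) and (5.5),

$$
\mathbb P\Big(\|u-\tilde u\|_{L^\infty(Q)}\ge\frac{|s_0|}{8C_\psi}\sqrt{\ell\log M}\Big)\ge\mathbb P(B)-o(1)\qquad(\ell\to0),
$$

uniformly over the admissible $H$ and $\tilde u$. Since $\log M\sim3\log(1/\ell)$, the two choices of $\ell$ in Step 3 give the two assertions. ∎

## References

[B] C. Baiocchi, Estimations d'erreur dans $L^\infty$ pour les inéquations à obstacle. In *Mathematical Aspects of Finite Element Methods*, Lecture Notes in Math. 606, Springer, 1977.

[CW] S. Cox and J. van Winden, Sharp supremum and Hölder bounds for stochastic integrals indexed by a parameter. arXiv:2409.13615.

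[DaZ] J. Dai and J. Zhang, Lattice approximations of semilinear stochastic elliptic equations with reflection. arXiv:1807.11777.

[DG] A. M. Davie and J. G. Gaines, Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. *Math. Comp.* 70 (2001), 121–134.

[DP] C. Donati-Martin and É. Pardoux, White noise driven SPDEs with reflection. *Probab. Theory Related Fields* 95 (1993), 1–24.

[G1] I. Gyöngy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I. *Potential Anal.* 9 (1998), 1–25.

[G2] I. Gyöngy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II. *Potential Anal.* 11 (1999), 1–37.

[LS] P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions. *Comm. Pure Appl. Math.* 37 (1984), 511–537.

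[MR] T. Müller-Gronbach and K. Ritter, Lower bounds and nonuniform time discretization for approximation of stochastic heat equations. *Found. Comput. Math.* 7 (2007), 135–181.

[Ni] J. Nitsche, $L^\infty$-convergence of finite element approximations. In *Mathematical Aspects of Finite Element Methods*, Lecture Notes in Math. 606, Springer, 1977.

[NP] D. Nualart and É. Pardoux, White noise driven quasilinear SPDEs with reflection. *Probab. Theory Related Fields* 93 (1992), 77–89.

[W] J. B. Walsh, An introduction to stochastic partial differential equations. In Lecture Notes in Math. 1180, Springer, 1986.

[XZ] T. Xu and T. Zhang, White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles. *Stochastic Process. Appl.* 119 (2009).

[Z] T. Zhang, Lattice approximations of reflected stochastic partial differential equations driven by space-time white noise. *Ann. Appl. Probab.* 26 (2016). Numbering refers to arXiv:1510.00611.
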